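\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic Types Without Rational Ergodicity]{Weak Rational Ergodicity Does Not Imply Rational Ergodicity, Even up to Asymptotic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct rank-one, rationally weakly mixing transformations whose return sequence is not asymptotically proportional to that of any $\beta$-rationally ergodic transformation, for any $\beta>1$. They exist with every possible order of growth of the return sequence, and the same construction realizes every possible set of exponents $\beta$. In the other direction, every return sequence in infinite measure belongs to a transformation that is $\beta$-rationally ergodic for no $\beta>1$. We also characterize the weakly rationally ergodic and the $\beta$-rationally ergodic rank-one transformations by their cutting and spacer parameters.
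\end{abstract}

\maketitle

\section{Introduction}

All transformations in this paper are invertible, conservative, ergodic and measure preserving, and act on nonatomic $\sigma$-finite Lebesgue spaces. For a set $F$ of positive finite measure and $t\in\N$, put
\[
S_t^F=\sum_{k=0}^{t-1}1_F\circ T^k,\qquad
N_t^F=\sum_{|k|<t}1_F\circ T^k,\qquad
a_t(F)=\sum_{k=0}^{t-1}u_k(F),
\]
where $u_k(F)=\mu(F\cap T^kF)/\mu(F)^2$. Following Aaronson \cite{Aa77,Aa13}, we call $T$ {\bf weakly rationally ergodic} on $F$ if
\[
\sum_{k=0}^{t-1}\big(\mu(A\cap T^kB)-\mu(A)\mu(B)u_k(F)\big)=o(a_t(F))
\]
for all measurable $A,B\subset F$, and {\bf rationally weakly mixing} on $F$ if this holds with absolute values on the summands. All such sets $F$ give the same sequence $a_t(F)$ up to asymptotic equality. This is the {\bf return sequence} $a_t(T)$. Two transformations have the same {\bf asymptotic type} if the ratio of their return sequences has a positive finite limit.

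A {\bf Young function} is a convex $\Phi:[0,\infty)\to[0,\infty]$ that is finite near $0$, with $\Phi(0)=0$ and $\Phi(s)/s\to\infty$ as $s\to\infty$. We call $T$ {\bf $\Phi$-rationally ergodic} on $F$ if
\[
\sup_t\int_F\Phi\big(cS_t^F/a_t(F)\big)\,d\mu<\infty\quad\text{for some }c>0.
\]
In each definition we omit ``on $F$'' when some $F$ will do. The function $s^\beta$ gives the $\beta$-rational ergodicity of Adams and Silva \cite{AS}, and $s^2$ gives rational ergodicity. The function equal to $0$ on $[0,1]$ and to $\infty$ elsewhere gives bounded rational ergodicity \cite{Aa79}, which we count as $\beta=\infty$. The set $\mathcal E(T)$ of those $\beta$ for which $T$ is $\beta$-rationally ergodic is an initial interval of $(1,\infty]$, possibly empty.

For each $\beta>1$, Adams and Silva \cite{AS} built a weakly rationally ergodic rank-one $T$ with $\beta\notin\mathcal E(T)$. Aaronson and Weiss \cite[Theorem 3]{AW} then realized every positive random variable as a distributional limit of normalized ergodic sums, with uniform tail bounds. Their theorem separates all the exponents and gives weakly rationally ergodic examples with $\mathcal E(T)=\emptyset$. Those examples have $1$-regularly varying return sequences. They are not rank-one, since their moment bounds fail along every subsequence, whereas rank-one transformations are boundedly rationally ergodic along a subsequence \cite{BSSSW}.

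We show that the obstruction can lie in the return sequence itself: there are asymptotic types that contain no $\beta$-rationally ergodic transformation for any $\beta>1$. They occur at every order of growth and are attained by rank-one, rationally weakly mixing transformations. On the other hand, no asymptotic type in infinite measure forces rational ergodicity. Finally, we determine exactly which rank-one transformations are weakly rationally ergodic and which are $\Phi$-rationally ergodic.

We write $A\lesssim B$ if $A/B$ is bounded above, and $A\asymp B$ if also $B\lesssim A$.

\section{Construction of the Examples}

A rank-one transformation is built by cutting and stacking columns $C_n$ of heights $h_n$, starting from a single interval $C_0=I$ of measure $1$. Let $H_n$ be the set of heights at which the copies of $C_n$ begin in $C_{n+1}$. Then $0\in H_n\subset[0,h_{n+1}-h_n]$, and distinct elements of $H_n$ differ by at least $h_n$. The set $I$ consists of $R_n=|H_0|\cdots|H_{n-1}|$ levels of $C_n$. For $x\in I$, let $x_n\in H_n$ label the copy of $C_n$ that contains $x$. This identifies $I$ with $\prod_nH_n$, carrying the product of the uniform measures. If $x,x'\in I$ agree beyond coordinate $n$, then $x'=T^kx$ with $k=\sum_{i\le n}(x_i'-x_i)$.

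\subsection{Initialization}
The construction has two parameters. The first is a {\bf growth function}: a continuous, nondecreasing, unbounded function $b$ on $[1,\infty)$ such that $b(1)=1$ and $b(t)/t$ is nonincreasing with limit $0$. By Lemma \ref{basic}, every return sequence in infinite measure has the order of some growth function. The second is a {\bf profile}: a sequence $\epsilon=(\epsilon_L)_{L\ge2}$ with $0\le\epsilon_L\le1/L$ and $L\epsilon_L\to0$.

For $R\in\N$, let $s$ be the least solution of $b(s)=R$, and put $q(R)=R\lceil s/R\rceil$. Then $q(R)/R$ is nondecreasing and tends to infinity. Since $s\le q(R)\le2s$,
\begin{equation}\label{q}
R\le b(q(R))\le2R .
\end{equation}
Call $C_n$ {\bf tight} if $h_n=q(R_n)$. The column $C_0$ is tight.

\subsection{General Step}
Write $h=h_n$ and $R=R_n$. There are three kinds of step, and the last two are applied only to tight columns.

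A {\bf doubling step} has $H_n=\{0,h\}$ and $h_{n+1}=\max\{2h,q(2R)\}$.

A {\bf Chacon step} has $H_n=\{0,h,2h+1\}$ and $h_{n+1}=\max\{3h+1,q(3R)\}$.

An {\bf $L$-step} is defined when $\epsilon_L>0$. Let $\ell$ be the least positive integer with $\ell R\ge Lb(\ell h)$. By \eqref{q}, $\ell\ge2$. Choose $j$ with $\ell/\epsilon_L\le2^j<2\ell/\epsilon_L$, and put
\[
M=q(2^jR),\qquad
P_i=\sum_{0\le k<i}\{0,q(2^kR)\},\qquad
Q=\{0,h,\dots,(\ell-1)h\}.
\]
Thus $P_i$ is the set of positions of the copies of $C_n$ after $i$ doubling steps, and $P_i+[0,h)\subset[0,q(2^iR))$. Also $\ell h\le2^jh\le M$. Set
\begin{align*}
H_n&=\big(P_j+\{0,3M\}\big)\cup\big(Q+\{24M,33M\}\big),\\
h_{n+1}&=\max\{70M,q(R_{n+1})\}.
\end{align*}
Note that $R_{n+1}=2(2^j+\ell)R\le3\cdot2^jR$.

The idea of packing a small fraction of the copies densely, as in $Q$, comes from \cite{AS}. Here each block is used twice, and the four blocks are placed at $3M\cdot\{0,1,8,11\}$. This arrangement will let us detect the dense blocks from the return sequence alone.

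\subsection{$(b,\epsilon)$-family}
Every step preserves the inequalities $q(R_n)\le h_n\le70q(R_n)$, so
\begin{equation}\label{height}
R_n\le b(h_n)\le140R_n .
\end{equation}
Under repeated doubling, $h_n/R_n$ stays constant until $q(R_n)/R_n$ reaches it, and the column is then tight. Take any list that contains infinitely many Chacon steps, and infinitely many $L$-steps for each $L$ with $\epsilon_L>0$. Perform these steps in order, doubling after each one until the column is tight. Let $V(b,\epsilon)$ be the family of transformations obtained in this way.

Call a Young function $\Phi$ {\bf $\epsilon$-admissible} if
\[
\sup_L\epsilon_L\Phi(cL)<\infty\quad\text{for some }c>0,
\]
with the convention $0\cdot\infty=0$.

\section{Main Results}

The first two theorems describe the family $V(b,\epsilon)$. They are proved in Sections \ref{S:mix} and \ref{S:type}.

\begin{theorem}\label{positive}
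Every $T\in V(b,\epsilon)$ is a rank-one, infinite measure preserving, rationally weakly mixing transformation with $a_t(T)\asymp b(t)$. It is $\Phi$-rationally ergodic for every $\epsilon$-admissible $\Phi$.
\end{theorem}

\begin{theorem}\label{negative}
Let $T\in V(b,\epsilon)$, and let $\Phi$ be a Young function that is not $\epsilon$-admissible. Then no transformation with the asymptotic type of $T$ is $\Phi$-rationally ergodic.
\end{theorem}

\begin{corollary}\label{exponents}
Let $b$ be a growth function and $J$ an initial interval of $(1,\infty]$. There is a rank-one, rationally weakly mixing $T$ with $a_t(T)\asymp b(t)$ and $\mathcal E(T)=J$, such that $\mathcal E(T')\subset J$ for every $T'$ of the same asymptotic type.
\end{corollary}

\begin{proof}
Apply the two theorems with the following profiles, where $1<\beta<\infty$:
\[
\begin{array}{c|ccccc}
J&\emptyset&(1,\beta)&(1,\beta]&(1,\infty)&(1,\infty]\\ \hline
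\epsilon_L&(L\log2L)^{-1}&\min\{L^{-1},L^{-\beta}\log L\}&L^{-\beta}&2^{-L}&0
\end{array}
\]
In each case the admissible exponents are exactly those in $J$.
\end{proof}

\begin{corollary}\label{none}
There is a rank-one, rationally weakly mixing transformation whose asymptotic type contains no $\beta$-rationally ergodic transformation for any $\beta>1$. In particular, rational weak mixing does not imply rational ergodicity.
\end{corollary}

\begin{proof}
Take $J=\emptyset$ in Corollary \ref{exponents}.
\end{proof}

So the order of growth and the set $\mathcal E(T)$ can be prescribed independently, but the asymptotic type and $\mathcal E(T)$ cannot. Within a given asymptotic type, integrability can still always be lowered. We prove this in Section \ref{S:given}; the transformation obtained there is not claimed to be rank-one.

\begin{theorem}\label{given}
Let $T_0$ preserve an infinite measure and be weakly rationally ergodic on $F$, and let $\epsilon$ be a profile. There is a weakly rationally ergodic $T$ with $a_t(T)\sim a_t(T_0)$ such that, for every Young function $\Phi$:
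\begin{enumerate}
\item if $\Phi$ is not $\epsilon$-admissible, then $T$ is not $\Phi$-rationally ergodic;
\item if $\Phi$ is $\epsilon$-admissible and $T_0$ is $\Phi$-rationally ergodic on $F$, then $T$ is $\Phi$-rationally ergodic.
\end{enumerate}
In particular, $T$ can be chosen with $\mathcal E(T)=\emptyset$.
\end{theorem}

The last theorem, proved in Section \ref{S:crit}, concerns all rank-one transformations. For a finite nonempty $G\subset\Z$ with its uniform probability measure, and for $t\in\N$, define the random variables
\[
\nu_{G,t}(c)=\#\{c'\in G:|c-c'|<t\},\qquad Z_{G,t}=\nu_{G,t}/\E\nu_{G,t}.
\]
A {\bf trimming} is a sequence of nonempty sets $G_n\subset H_n$ such that $\sum_n(1-|G_n|/|H_n|)<\infty$.

\begin{theorem}\label{criterion}
Let $T$ be a rank-one transformation.
\begin{enumerate}
\item $T$ is weakly rationally ergodic if and only if the family $\{Z_{G_n,t}\}_{n,t}$ is uniformly integrable for some trimming. For such a trimming, $a_t(T)\asymp R_n\E\nu_{G_n,t}$, uniformly over all $n$ and $h_n\le t\le h_{n+1}$.
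\item $T$ is $\Phi$-rationally ergodic if and only if $\sup_{n,t}\E\Phi(cZ_{G_n,t})<\infty$ for some trimming and some $c>0$.
\end{enumerate}
\end{theorem}

This gives the sharp form of the theorems in \cite{AS}. In the family $V_\alpha$ of that paper, with $K=\lfloor n^\alpha\rfloor+1$ and $m=m_n$,
\begin{equation}\label{ASfamily}
H_n/h_n=\{0,K,\dots,(nm-1)K\}\cup\big(nmK+\{0,1,\dots,m-1\}\big),
\end{equation}
and $K/m\to0$. We allow $\alpha=1$ as well.

\begin{corollary}\label{sharp}
If $0<\alpha<1$ and $T\in V_\alpha$, then $\mathcal E(T)=(1,1/\alpha]$. No $T\in V_1$ is weakly rationally ergodic.
\end{corollary}

\section{Rationally Ergodic Rank-One Transformations}\label{S:crit}

Rank-one transformations with bounded cuts are known to be boundedly rationally ergodic \cite{AKW,BSSSW}; see also \cite{Aa79,DGPS}, and \cite{Da} for finite rank. Rank-one transformations that are not weakly rationally ergodic were found by a category argument in \cite{BSSSW}.

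We will often use the following fact. If $\Prob(W>C\lambda)\le C\,\Prob(W'>\lambda)$ for all $\lambda\ge0$, then $\E\Phi(W/C)\le C\,\E\Phi(W')$, and uniform integrability passes in the same way from one family to the other. We write $T_F$ for the induced transformation. Given $\varphi:F\to\N$, we put $\varphi_k=\sum_{0\le i<k}\varphi\circ T_F^i$. If $\varphi$ is the return time, then on $F$
\begin{equation}\label{dual}
S_t^F>k\iff\varphi_k<t\qquad(k=0,1,2,\dots).
\end{equation}
The first lemma collects standard facts.

\begin{lemma}\label{basic}
Let $T$ be any transformation and let $0<\mu(F)<\infty$.
\begin{enumerate}
\item[(a)] $T$ is weakly rationally ergodic on $F$ if and only if $\{S_t^F/a_t(F)\}$ is uniformly integrable on $F$. Thus $\Phi$-rational ergodicity on $F$ implies weak rational ergodicity on $F$.
\item[(b)] In (a), and in the definition of $\Phi$-rational ergodicity, $S_t^F$ may be replaced by $N_t^F$.
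\item[(c)] If $T$ is weakly or $\Phi$-rationally ergodic on $F$, then every set $E$ of positive finite measure has a subset $F'$ with the same property. Moreover $a_t(F)\sim a_t(F')\lesssim a_t(E)$.
\item[(d)] $a_{jt}(F)\le8j\,a_t(F)$ for all $j,t\in\N$. If $\mu$ is infinite, then $a_t(F)\asymp b(t)$ for some growth function $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is due to Foguel and Lin \cite[Theorem 3.3]{FL}; see \cite[\S1]{Aa13}. By \eqref{dual}, the sums $S_t^F$ for $T$ and for $T^{-1}$ have the same distribution on $F$, which gives (b). For (c), choose $j$ so that $F'=E\cap T^jF$ has positive measure. Weak rational ergodicity on $T^jF$ gives $a_t(F')\sim a_t(F)$, and $S_t^{F'}$ is dominated by both $S_t^{T^jF}$ and $S_t^E$.

For (d), use $\|S_t^F\|_2^2=\sum_{|k|<t}(t-|k|)\mu(F\cap T^kF)$ to get
\[
jt\,\mu(F)^2a_{jt}(F)\le\|S_{2jt}^F\|_2^2\le4j^2\|S_t^F\|_2^2\le8j^2t\,\mu(F)^2a_t(F).
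\]
In infinite measure, $a_t(F)\to\infty$ and $a_t(F)/t\to0$. We may then take $b(t)=t\min_{s\le t}a_s(F)/(sa_1(F))$ for $t\in\N$, and interpolate linearly.
\end{proof}

Now let $T$ be rank-one. For a trimming $G=(G_n)$, the set $I_G=\prod_nG_n\subset I$ has positive measure.

\begin{lemma}\label{upper}
If $F=I_G$, $h_n\le t\le h_{n+1}$ and $\lambda\ge0$, then
\[
\mu\big(F\cap\{S_t^F>6R_n\lambda\}\big)\le\Prob(\nu_{G_n,t}>\lambda).
\]
\end{lemma}

\begin{proof}
For $x\in F$, let $N'(x)$ count the points $x'=T^kx\in F$ with $|k|<t$ that agree with $x$ beyond coordinate $n$. Such points satisfy $|x_n'-x_n|<t+h_n$. At most two $c\in G_n$ satisfy $t\le|c-x_n|<t+h_n$, so $N'(x)\le3R_n\nu_{G_n,t}(x_n)$.

Let $j=\lfloor3R_n\lambda\rfloor$. If $S_t^F(x)>6R_n\lambda$, then $x,T_Fx,\dots,T_F^{2j}x$ lie on an orbit segment of $t$ points. This segment meets at most two passes of the orbit through $C_{n+1}$. So the pass containing $T_F^jx$ contains at least $j+1$ of these points, and $N'(T_F^jx)>3R_n\lambda$. The lemma follows because $T_F$ preserves measure.
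\end{proof}

\begin{lemma}\label{lower}
Let $F\subset I$ have measure $\delta>0$, and let
\[
G_n=\{c\in H_n:\mu(F\mid x_n=c)\ge\delta/2\}.
\]
Then $(G_n)$ is a trimming, and for $t\ge h_n$ and $\lambda\ge0$,
\[
\Prob(\nu_{G_n,t}>\lambda)\le16\delta^{-2}\,\mu\big(F\cap\{N_{3t}^F>\delta R_n\lambda/4\}\big).
\]
\end{lemma}

\begin{proof}
Averaging over $c$ gives $|G_n|\ge\delta|H_n|/2$. The functions $\E(1_F\mid x_n)-\delta$ are the projections of $1_F$ on mutually orthogonal subspaces of $L^2(I)$. Hence $\frac{\delta^2}4\sum_n(1-|G_n|/|H_n|)\le1$.

Let $W=\{c\in G_n:\nu_{G_n,t}(c)>\lambda\}$, and cover $W$ by the intervals $(c-t,c+t)$ with $c\in W$. A minimal subcover splits into two families of disjoint intervals. So there are disjoint intervals $J$ of length $2t$ with $|G_n\cap J|>\lambda$ and $\sum_J|G_n\cap J|\ge|W|/2$.

Fix one such $J$. Agreement beyond coordinate $n$ divides the set $\{x\in I:x_n\in G_n\cap J\}$ into classes of $R_n|G_n\cap J|$ points. Two points of a class are less than $2t+h_n\le3t$ apart on their orbit. The relative measure of $F$ in this set is at least $\delta/2$, and the classes in which $F$ has frequency below $\delta/4$ account for at most $\delta/4$ of it. On the remainder, $N_{3t}^F>\delta R_n\lambda/4$. Summing over $J$, we find that this inequality holds on a subset of $F$ of measure at least $\delta|W|/(8|H_n|)\ge\delta^2|W|/(16|G_n|)$.
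\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We have $Z_{G_n,t}\equiv1$ unless $h_n\le t\le h_{n+1}$, so we consider only this range. For any trimming $G$, Lemma \ref{lower} applied to $F=I_G$ returns the same sets $G_n$. Integrating the two lemmas in $\lambda$ and using Lemma \ref{basic}(d), we obtain
\begin{equation}\label{return}
a_t(I_G)\asymp R_n\E\nu_{G_n,t}.
\end{equation}
By Lemma \ref{upper}, the tails of $Z_{G_n,t}$ therefore control those of $S_t^{I_G}/a_t(I_G)$. This proves sufficiency in (1) and (2), on the set $I_G$, and the formula for $a_t(T)$.

Conversely, suppose $T$ is weakly or $\Phi$-rationally ergodic. By Lemma \ref{basic}(c), it has this property on some $F\subset I$. Let $G$ be the trimming from Lemma \ref{lower}. Then
\[
a_{3t}(F)\lesssim a_t(F)\lesssim a_t(I_G)\lesssim R_n\E\nu_{G_n,t}.
\]
By Lemma \ref{lower}, the tails of $N_{3t}^F/a_{3t}(F)$ on $F$ control those of $Z_{G_n,t}$. Parts (a) and (b) of Lemma \ref{basic} finish the proof.
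\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Call the two parts of \eqref{ASfamily} sparse and dense. We may assume that $n$ is large, so that $K\le m$.

First take $G_n=H_n$, and let $j=\lceil t/(Kh_n)\rceil$. The sparse points give $\E\nu\ge\frac12\min\{j,nm\}$. If $j>m$, then $\nu\le3\min\{j,nm\}$ everywhere. If $j\le m$, then $\nu\le2j$ outside a set of at most $2m$ points, on which $\nu\le2jK$. Thus $\E Z^\beta\le6^\beta+2(4K)^\beta/(n+1)$, which is bounded when $\alpha\beta\le1$.

Next take any trimming. Since $\sum1/(n+1)=\infty$, infinitely many $G_n$ contain at least half of the dense points and at least half of $H_n$. For such $n$, let $t=Kh_n$. Then $\nu=1$ on the sparse points and $\nu\le2K$ on the dense points. The latter have probability at most $2/(n+1)$, so $\E\nu\le5$. Split the dense part of $H_n$ into at most $2m/K$ groups of at most $K$ consecutive points. By the Cauchy--Schwarz inequality, the sum of $\nu$ over the dense points of $G_n$ is at least $mK/8$. So the integral of $Z$ over these points is at least $K/(40(n+1))$. For $\alpha=1$ this rules out uniform integrability. For $\alpha<1$, H\"older's inequality gives $\E Z^\beta\gtrsim K^\beta/n$, which is unbounded when $\alpha\beta>1$.
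\end{proof}

\section{Rationally Weakly Mixing Examples}\label{S:mix}

Rationally weakly mixing rank-one transformations appear in \cite{DGPS}. We need a sufficient condition that tolerates arbitrary intermediate steps. Its proof uses the familiar extraction of a Bernoulli component from a sum of independent variables.

\begin{lemma}\label{mixing}
Let $T$ be rank-one and weakly rationally ergodic on $I$. If $H_n=\{0,h_n,2h_n+1\}$ for infinitely many $n$, then $T$ is rationally weakly mixing on $I$.
\end{lemma}

\begin{proof}
For $A,B,A',B'\subset I$,
\[
\sum_{k=0}^{t-1}|\mu(A\cap T^kB)-\mu(A'\cap T^kB')|
\le\int_{A\triangle A'}N_t^I\,d\mu+\int_{B\triangle B'}N_t^I\,d\mu .
\]
By uniform integrability, it therefore suffices to treat unions $A,B\subset I$ of levels of some $C_m$.

Let $B_n$ be the base of $C_n$, and put $e_n(k)=u_k(B_n)$. Let $\rho_n$ be the law of the difference of two independent uniform elements of $H_n$. Since $B_n$ is the disjoint union of the sets $T^cB_{n+1}$, $c\in H_n$, we have $e_n=\rho_n*e_{n+1}$. In the same way,
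\[
\mu(A\cap T^kB)=\mu(A)\mu(B)(\sigma*e_m)(k),\qquad u_k(I)=(\sigma_0*e_m)(k),
\]
where $\sigma$ and $\sigma_0$ are finitely supported probability measures on $\Z$. For $n>m$, put $\theta_n=(\sigma-\sigma_0)*\rho_m*\dots*\rho_{n-1}$. Then
\[
\mu(A\cap T^kB)-\mu(A)\mu(B)u_k(I)=\mu(A)\mu(B)(\theta_n*e_n)(k).
\]
The sequence $e_n$ is bounded, and $u(I)$ is a finite average of its translates. So for fixed $n$,
\[
\sum_{k=0}^{t-1}|(\theta_n*e_n)(k)|\le\|\theta_n\|_1\big(a_t(I)+O(1)\big).
\]

It remains to show that $\|\theta_n\|_1\to0$. Let $\pi$ be the uniform measure on $\{0,1\}$. When $H_i=\{0,h_i,2h_i+1\}$, the measure $\rho_i$ dominates $\frac29$ times a translate of $\pi$. Hence $\rho_m*\dots*\rho_{n-1}$ is a mixture of translates of powers $\pi^{*j}$, where $j\to\infty$ in probability as $n\to\infty$. Since $\|(\sigma-\sigma_0)*\pi^{*j}\|_1\to0$ as $j\to\infty$, the lemma follows.
\end{proof}

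\begin{proof}[Proof of Theorem \ref{positive}]
The measure is infinite because $\mu(C_n)=h_n/R_n\ge q(R_n)/R_n$. Let $h_n\le t\le h_{n+1}$, and write $R=R_n$, $h=h_n$ and $\nu=\nu_{H_n,t}$. Call $c\in H_n$ dense if step $n$ is an $L$-step and $c$ lies in one of the two translates of $Q$. We claim that
\begin{equation}\label{counts}
\begin{aligned}
b(t)/420\le R\nu(c)&\le6b(t)&&\text{if $c$ is not dense,}\\
R\nu(c)&\le3Lb(t)&&\text{if $c$ is dense.}
\end{aligned}
\end{equation}
For a doubling or Chacon step, $1\le\nu\le3$, and $R\le b(t)\le420R$ by \eqref{height}. For an $L$-step there are three cases.

\noindent{\bf Case 1:} $t\ge M$. Here $2^jR\le b(t)\le420\cdot2^jR$ and $\nu\le3\cdot2^j$. If $c$ is not dense, then $\nu(c)\ge2^j$.

\noindent{\bf Case 2:} $t<M$ and $c$ is not dense. Only the block containing $c$ contributes to $\nu(c)$. Choose $i<j$ with $q(2^iR)\le t<q(2^{i+1}R)$, so that $2^iR\le b(t)\le2^{i+2}R$. The interval $(c-t,c+t)$ contains the copy of $P_i$ through $c$, and it meets at most three copies of $P_{i+1}$. Thus $2^i\le\nu(c)\le6\cdot2^i$.

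\noindent{\bf Case 3:} $t<M$ and $c$ is dense. Put $i=\min\{\lfloor t/h\rfloor,\ell-1\}\ge1$. Then $\nu(c)\le3i$, and the minimality of $\ell$ gives $iR<Lb(ih)\le Lb(t)$.

This proves \eqref{counts}. The dense points have probability $\ell/(2^j+\ell)\le\epsilon_L\le1/L$, so $R\,\E\nu\asymp b(t)$. Hence there is an absolute constant $C$ such that $Z_{H_n,t}\le C$ off the dense points and $Z_{H_n,t}\le CL$ on them. Since $L\epsilon_L\to0$, this family is uniformly integrable. If $\Phi$ is $\epsilon$-admissible, then $\E\Phi(cZ_{H_n,t})$ is bounded for small $c$. Now apply Theorem \ref{criterion} with $G_n=H_n$. Its proof gives the conclusions on $I_G=I$, so Lemma \ref{mixing} applies.
\end{proof}

\section{Non-Rationally Ergodic Asymptotic Types}\label{S:type}

The next lemma shows that any set with the same return sequence as $I$, in any system, must imitate the dense blocks.

\begin{lemma}\label{rigid}
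Let $T\in V(b,\epsilon)$, and put $u_k=\mu(I\cap T^kI)$. Let $T'$ preserve a measure $\mu'$, let $0<\mu'(F)<\infty$, and put $v_k=\mu'(F\cap T'^kF)$. Suppose that $\sum_{k=0}^{t-1}v_k\sim\sum_{k=0}^{t-1}u_k$. Let $\eta=1/(48\mu'(F))$ and $W_t=N_t^F/b(t)$. Then for every $L\ge2$,
\[
\limsup_{t\to\infty}\int_{F\cap\{W_t>\eta L\}}W_t\,d\mu'\ge\frac{L\epsilon_L}{5000}.
\]
\end{lemma}

\begin{proof}
Fix $L$ with $\epsilon_L>0$, and let $n\to\infty$ through the $L$-steps. Let $D\subset[0,h)$ be the set of heights of the levels of $I$ in $C_n$. Put
\[
\mathcal P=P_j+D,\quad\mathcal Q=Q+D,\quad p=|\mathcal P|=2^jR,\quad r=|\mathcal Q|=\ell R,\quad w=\ell h.
\]
Then $\mathcal P\subset[0,M)$, $\mathcal Q\subset[0,w)\subset[0,M)$, and
\begin{equation}\label{sizes}
\epsilon_Lp/2<r\le p/2,\qquad r\ge Lb(2w)/2,\qquad R_{n+1}\le3p.
\end{equation}
As $L$ is fixed, $p=O(r)$.

\medskip\noindent{\bf Step 1: correlations.}
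The levels of $I$ in $C_{n+1}$ have heights
\[
\big(\mathcal P+3M\{0,1\}\big)\cup\big(\mathcal Q+3M\{8,11\}\big),
\]
and at least $36M$ spacers lie above them. So for $|k|\le30M$, the number of pairs of these heights with difference $k$ is $R_{n+1}u_k$. By Theorem \ref{positive}, $a_{31M}(I)\lesssim b(M)\le2p$. The hypothesis and the symmetry of $u$ and $v$ now give
\begin{equation}\label{close}
R_{n+1}\Big|\sum_{k\in J}(v_k-u_k)\Big|=o(r^2),
\end{equation}
uniformly over intervals $J\subset[-30M,30M]$.

In the system $T'$, let $f=S_{2M}^F$ and $U=T'^{3M}$. We use the inner product $\langle f_1,f_2\rangle=\frac{R_{n+1}}M\int f_1f_2\,d\mu'$ and its norm. Then
\[
\kappa(d):=\langle f,f\circ U^d\rangle=R_{n+1}\sum_{|k|<2M}(2-|k|/M)\,v_{3Md+k}.
\]
The weight $2-|k|/M$ is twice an average of indicators of intervals. So for $|d|\le9$ we may replace $v$ by $u$, with error $o(r^2)$. For $A,B\subset[0,M)$, write
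\[
[A,B]=\sum_{i\in A,\,i'\in B}(2-|i-i'|/M),
\]
which lies between $|A||B|$ and $2|A||B|$. The positive differences of $\{0,1,8,11\}$ are $1,3,7,8,10,11$, each occurring once. Therefore, up to errors $o(r^2)$,
\begin{equation}\label{kappa}
\begin{gathered}
\kappa(0)=2[\mathcal P,\mathcal P]+2[\mathcal Q,\mathcal Q],\qquad
\kappa(2)=\kappa(4)=\kappa(6)=\kappa(9)=0,\\
\kappa(1)=[\mathcal P,\mathcal P],\qquad
\kappa(3)=[\mathcal Q,\mathcal Q],\qquad
\kappa(8)=[\mathcal P,\mathcal Q].
\end{gathered}
\end{equation}
In particular, $\|f\|\le3p$ for large $n$.

\medskip\noindent{\bf Step 2: separating the two kinds of block.}
Call $\pm2,\pm4,\pm6,\pm9$ forbidden, and let
\[
\Omega=\{z:f(z)>f(U^dz)\text{ for every forbidden }d\}.
\]
If $d$ is forbidden, then $z$ and $U^dz$ are never both in $\Omega$. Off $\Omega$ we have $f^2\le\sum_df\cdot f\circ U^d$, where $d$ runs over the forbidden values. So $f_0=f1_\Omega$ satisfies $\|f-f_0\|=o(r)$, and \eqref{kappa} also holds for $f_0$.

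Let $\Omega_P$ be the set of $z\in\Omega$ with $Uz\in\Omega$ or $U^{-1}z\in\Omega$. Let $\Omega_Q=\Omega\setminus\Omega_P$ and $g=f1_{\Omega_Q}$. The two alternatives defining $\Omega_P$ exclude each other, because $2$ is forbidden. Hence $2\langle f_0,f_0\circ U\rangle\le\|f1_{\Omega_P}\|^2$, and
\[
\|g\|^2\le\|f_0\|^2-2\langle f_0,f_0\circ U\rangle=2[\mathcal Q,\mathcal Q]+o(r^2).
\]
If $z$ and $U^3z$ are in $\Omega$, then both are in $\Omega_Q$, because $2$ and $4$ are forbidden. So
\[
\langle g,g\circ U^3\rangle=\langle f_0,f_0\circ U^3\rangle=[\mathcal Q,\mathcal Q]+o(r^2).
\]
Put $g^*=1_{\Omega_Q}(g\circ U^3+g\circ U^{-3})$. The sets $\Omega_Q\cap U^3\Omega_Q$ and $\Omega_Q\cap U^{-3}\Omega_Q$ are disjoint, because $6$ is forbidden. Thus $\|g^*\|\le\|g\|$, and
\begin{equation}\label{twin}
\|g-g^*\|^2\le2\|g\|^2-4\langle g,g\circ U^3\rangle\le o(r^2).
\end{equation}

\medskip\noindent{\bf Step 3: the visits counted by $g$ are concentrated.}
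The number $f(z)$ counts the visits of $z$ to $F$ at times in $[0,2M)$. Let $f^\sharp(z)$ be the largest number of these visits that fit into $2w$ consecutive times. For each visit at a time $\pm9M+i'$ with $0\le i'<2M$, there are at least $f(z)-f^\sharp(z)$ visits at times $i\in[0,2M)$ with $|i-i'|\ge w$. Counting these pairs gives
\[
\langle f-f^\sharp,f\circ U^{\pm3}\rangle\le2R_{n+1}\sum_{w\le|k|<2M}v_{9M+k}=o(r^2).
\]
Here we used \eqref{close} and the fact that $u_{9M+k}=0$ for these $k$. Put $e=(f-f^\sharp)1_{\Omega_Q}$. Then $0\le e\le g\le f^\sharp+e$, and by \eqref{twin},
\[
\|e\|^2\le\langle e,g\rangle\le\langle e,g^*\rangle+\|f\|\,\|g-g^*\|=o(r^2).
\]

\medskip\noindent{\bf Step 4: these visits are numerous.}
Suppose $z$ and $U^8z$ are in $\Omega$. Then $U^{-1}z$ and $U^9z$ are not in $\Omega$, and $Uz$ and $U^7z$ are not both in $\Omega$. So at least one of $z$ and $U^8z$ is in $\Omega_Q$. Consequently,
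\begin{align*}
pr\le[\mathcal P,\mathcal Q]&\le\langle g,f\circ U^8+f\circ U^{-8}\rangle+o(r^2)\\
&\le\langle f^\sharp,f\circ U^8+f\circ U^{-8}\rangle+o(r^2).
\end{align*}
Since $\int f\,d\mu'=2M\mu'(F)$, the set $\{f^\sharp\le2\eta r\}$ contributes at most $8\eta rR_{n+1}\mu'(F)\le pr/2$ to the last inner product. By the Cauchy--Schwarz inequality and $\|f\|\le3p$, we get
\[
\|f^\sharp1_{\{f^\sharp>2\eta r\}}\|\ge r/13\qquad\text{for large }n.
\]
Write $N=N_{2w}^F$. At each of the visits counted by $f^\sharp(z)$, the value of $N$ is at least $f^\sharp(z)$. Thus
\[
(f^\sharp)^21_{\{f^\sharp>2\eta r\}}\le\sum_{i=0}^{2M-1}\big(N1_{F\cap\{N>2\eta r\}}\big)\circ T'^i.
\]
Integrating and using \eqref{sizes}, we obtain
\[
\int_{F\cap\{N>2\eta r\}}N\,d\mu'\ge\frac{r^2}{338R_{n+1}}\ge\frac{\epsilon_Lr}{2028}.
\]
Since $r\ge Lb(2w)/2$, this is the required bound at $t=2w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
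Suppose $T'$ has the asymptotic type of $T$ and is $\Phi$-rationally ergodic on $F$. After multiplying its measure by a constant, we may apply Lemma \ref{rigid}. Since $a_t(F)\asymp b(t)$, Lemma \ref{basic}(b) gives $c>0$ and $C<\infty$ with $\int_F\Phi(cW_t)\,d\mu'\le C$ for all $t$. On $\{W_t>\eta L\}$, convexity gives $\Phi(cW_t)\ge W_t\Phi(c\eta L)/(\eta L)$. Hence $\epsilon_L\Phi(c\eta L)\le5000\,\eta C$ for every $L$. So $\Phi$ is $\epsilon$-admissible, a contradiction.
\end{proof}

\section{Examples with a Given Return Sequence}\label{S:given}

Let $T_0$ and $F$ be as in Theorem \ref{given}. We may assume $\mu(F)=1$. Write $a(t)=a_t(F)$ and $\hat T=(T_0)_F$. Each measurable $\varphi:F\to\N$ defines a tower transformation over $\hat T$ with return time $\varphi$. For that transformation, put
\[
\tau_t^\varphi(\lambda)=\mu(F\cap\{S_t^F>\lambda\})\qquad(\lambda\in\mathbb R).
\]
We keep $\hat T$ fixed and change the return time by successive coboundaries. Each change compresses the orbit segments of a small Rokhlin tower.

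\begin{lemma}\label{compress}
Let $\varphi:F\to\N$, $L\ge2$, $0<\xi\le1/2$ and $\gamma>0$, and let $\mathcal A$ be a finite partition of $F$. There are integers $m,K$, a Rokhlin tower $E=\bigsqcup_{0\le i<m}\hat T^iB$ of measure $\xi$ that is independent of $\mathcal A$, and a function $\psi:F\to\N$ with $\mu(\psi\ne\varphi)<\gamma$, such that for all $t$ and $\lambda$:
\begin{enumerate}
\item[(a)] $m\ge La(mK)$, and $\psi_{m-1}<3mK$ on $B$;
\item[(b)] $\tau_t^\varphi(\lambda+2m)\le\tau_t^\psi(\lambda)\le\tau_t^\varphi(\lambda-2m)$;
\item[(c)] $|\tau_t^\psi(\lambda)-\tau_t^\varphi(\lambda)|\le2\xi$;
\item[(d)] $\tau_t^\psi(\lambda)\le\tau_t^\varphi(\lambda-4La(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $p>3/\gamma$, and then $K$ with $a(K)\ge p$ and $\mu(\varphi>K)<\gamma/3$. Let $m$ be the least positive integer with $m\ge La(mK)$. It exists because $a(t)=o(t)$, and $m\ge2p$. The strong Rokhlin lemma gives a tower of height $m$ and measure $\xi$ whose base $B$ is independent of $\bigvee_{0\le i<m}\hat T^{-i}\mathcal A$.

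For $x\in B$ with $\varphi_m(x)\ge3mK$, and for $0\le i\le m-2$, define
\[
\psi(\hat T^ix)=\begin{cases}pK&\text{if $p$ divides $i+1$,}\\ \min\{\varphi(\hat T^ix),K\}&\text{otherwise.}\end{cases}
\]
Then $\psi_{m-1}(x)<2mK$. Choose $\psi(\hat T^{m-1}x)$ so that $\psi_m(x)=\varphi_m(x)$; this value exceeds $K$. For these $x$, call the points $\hat Tx,\dots,\hat T^{m-1}x$ \emph{moved}. Wherever $\psi$ is still undefined, let $\psi=\varphi$. Then $\mu(\psi\ne\varphi)\le\gamma/3+1/p+1/m<\gamma$, and (a) holds. If neither $z$ nor $\hat T^kz$ is moved, then $\psi_k(z)=\varphi_k(z)$. With \eqref{dual}, this gives (c).

Suppose that every run of consecutive moved points spanning less than $t$ units of $\psi$-time has fewer than $s$ points. If $k>2s$ and $\psi_k(z)<t$, then there is an unmoved point among the first $s$, and another among the last $s$, of $z,\dots,\hat T^kz$. Hence $\varphi_{k-2s}(\hat T^sz)<t$. By \eqref{dual},
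\begin{equation}\label{shift}
\tau_t^\psi(\lambda)\le\tau_t^\varphi(\lambda-2s)\qquad\text{for all }\lambda.
\end{equation}
We may always take $s=m$, and in that case we may also exchange $\varphi$ and $\psi$. This proves (b).

For (d), first let $t\le K$. Since $\psi\ge\min\{\varphi,K\}$, the inequality $\psi_k<t$ implies $\varphi_k<t$. So $\tau_t^\psi\le\tau_t^\varphi$. Now let $t>K$, and consider a run of $j$ moved points spanning less than $t$. Then $j\le m-1$, and at least $\lfloor(j-1)/p\rfloor$ of its gaps equal $pK$. So $j\le i+p$, where $i=\min\{m-1,\lfloor t/K\rfloor\}$. The minimality of $m$ gives $i<La(iK)\le La(t)$, and also $p\le a(t)$. Thus $j<(L+1)a(t)\le2La(t)-1$, and \eqref{shift} holds with $s=\lfloor2La(t)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{given}]
If $\epsilon$ has finite support, then every $\Phi$ is admissible, and we take $T=T_0$. Otherwise, let $L_1\le L_2\le\cdots$ list each $L$ with $\epsilon_L>0$ exactly $\lceil1/\epsilon_L\rceil$ times, and put $\xi_n=\epsilon_{L_n}$.

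Let $\varphi^{(0)}$ be the return time of $T_0$, and let $t_1=1$. At stage $n\ge1$, apply Lemma \ref{compress} to $\varphi^{(n-1)}$, $L_n$, $\xi_n$, a number $\gamma_n$, and the partition generated by $E_1,\dots,E_{n-1}$. This produces $m_n$, $K_n$, $E_n$ and $\varphi^{(n)}$. Then choose $t_{n+1}>t_n$ with
\[
a(t_{n+1})\ge2(n+1)(m_1+\dots+m_n),
\]
and choose $L_n'\ge t_{n+1}$ with $\epsilon_{L_n'}>0$. Take the $\gamma_n$ so small that $\varphi^{(n)}$ converges almost everywhere to a function $\varphi:F\to\N$ with
\begin{equation}\label{later}
\mu(\varphi\ne\varphi^{(n)})\le\min\{\epsilon_{L_n'}/t_{n+1},\ \xi_n/(nm_n)\}\qquad(n\ge1).
\end{equation}
This is possible because the right side is fixed before stage $n+1$. Let $T$ be the tower over $\hat T$ with return time $\varphi$.

Put $\sigma_t(\lambda)=\tau_t^\varphi(\lambda a(t))$, and let $\sigma_t^0$ be the same function for $T_0$. Let $t_n\le t\le t_{n+1}$ and $\lambda\ge0$. The value of $S_t^F$ is at most $t$ and depends only on the first $t$ return times. So by \eqref{later}, replacing $\varphi$ by $\varphi^{(n)}$ changes $\sigma_t(\lambda)$ by at most $e_n(\lambda)=\epsilon_{L_n'}1_{[0,L_n')}(\lambda)$. Apply (b) to the first $n-1$ stages, and (c) and (d) to stage $n$. This gives
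\begin{align}
|\sigma_t(\lambda)-\sigma_t^0(\lambda)|&\le\sigma_t^0(\lambda-\tfrac1n)-\sigma_t^0(\lambda+\tfrac1n)+2\xi_n+e_n(\lambda),\label{near}\\
\sigma_t(\lambda)&\le\sigma_t^0(\lambda-5L_n)+e_n(\lambda).\label{far}
\end{align}
Using \eqref{near} for $\lambda<6L_n$ and \eqref{far} for $\lambda\ge6L_n$, we get
\[
\int_0^\infty|\sigma_t-\sigma_t^0|\,d\lambda\le\frac2n+12L_n\xi_n+L_n'\epsilon_{L_n'}+\int_{L_n}^\infty\sigma_t^0\,d\lambda .
\]
The right side tends to $0$ as $t\to\infty$, by uniform integrability for $T_0$. So for $T$, the functions $S_t^F/a(t)$ are uniformly integrable on $F$, and their integrals tend to $1$. Hence $T$ is weakly rationally ergodic on $F$, and $a_t(T)\sim a(t)$.

For $\lambda\ge2$, the same two inequalities give
\[
\sigma_t(\lambda)\le2\sigma_t^0(\lambda/2)+2\epsilon_{L_n}1_{[0,10L_n)}(\lambda)+\epsilon_{L_n'}1_{[0,L_n')}(\lambda).
\]
This proves (2).

For (1), suppose $T$ is $\Phi$-rationally ergodic. By Lemma \ref{basic}(c), it is so on some $F'\subset F$ of measure $\delta>0$. We argue as in the Mixing Lemma of \cite{AS}. The sets $E_n$ are independent, so Bessel's inequality gives
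\[
\sum_n\big(\mu(F'\cap E_n)-\delta\xi_n\big)^2/\xi_n\le1.
\]
The numbers $\xi_n$ with $L_n=L$ have sum at least $1$. So for every large $L$ with $\epsilon_L>0$, there is an $n$ with $L_n=L$ and $\mu(F'\cap E_n)\ge\delta\epsilon_L/2$.

Divide $E_n$ into its $\hat T$-orbit segments of $m=m_n$ points. The segments with fewer than $\delta m/4$ points of $F'$ carry at most $\delta\epsilon_L/4$ of the measure of $F'$. By \eqref{later}, the segments that meet $\{\varphi\ne\varphi^{(n)}\}$ have total measure at most $\epsilon_L/n$. Put $t=3mK_n$. By (a) and Lemma \ref{basic}(d), for large $L$ we have
\[
N_t^{F'}\ge\delta m/4\ge\delta La(t)/96
\]
on a subset of $F'$ of measure at least $\delta\epsilon_L/8$. Since $a_t(F')\asymp a(t)$, it follows that $\epsilon_L\Phi(cL)$ is bounded over large $L$, for some $c>0$. Decreasing $c$ takes care of the finitely many other $L$. So $\Phi$ is $\epsilon$-admissible, which proves (1).

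The last assertion of the theorem is the case $\epsilon_L=(L\log2L)^{-1}$.
\end{proof}

\end{document}
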